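\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\X}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bfk}{\mathbf k}
\newcommand{\co}{\mathcal O}
\newcommand{\vx}{\vec x}
\newcommand{\vc}{\vec c}
\newcommand{\vw}{\vec\omega}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bU}{\mathbf U}
\newcommand{\bY}{\mathbf Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\De}{De}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
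\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Hall polynomials in arbitrary rank]{Hall polynomials for weighted projective lines in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 17B37, 14H60}
\keywords{Hall polynomial; Hall algebra; exceptional bundle; weighted projective line; tame quiver.}

\begin{abstract}
We give a finite formula for the Hall polynomials of exceptional vector bundles of any rank and indecomposable torsion sheaves on a weighted projective line with any number of weights. It extends the formulas of Chen, Deng and Ruan for rank two and three weights, and yields the Hall polynomial of every triple of indecomposable representations of a tame quiver. Exceptionality cannot be dropped: Hall polynomials exist for all triples of absolutely indecomposable sheaves if and only if the weight type is domestic.
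\end{abstract}

\maketitle

\section{Introduction}

For objects $A,B,C$ of an abelian category over a finite field $\bfk=\bbF_q$, the Hall number
\[
F^B_{CA}=|\{U\subseteq B\mid U\cong A,\ B/U\cong C\}|
\]
is a structure constant of the Ringel--Hall algebra. When it depends polynomially on $q$, one speaks of a Hall polynomial. Ringel \cite{Ri} listed these polynomials for indecomposable representations of Dynkin quivers. Hubery \cite{Hu} proved their existence for tame quivers, and Deng and Ruan \cite{DR} proved it for weighted projective lines of domestic type.

Explicit formulas are known in far fewer cases. Sz\'ant\'o and Sz\"oll\H{o}si \cite{SS2} treated tame indecomposable modules of absolute defect at most two. For higher defect they had computed one polynomial per defect by machine \cite{SS1}. Chen, Deng and Ruan \cite{CDR} carried the results of \cite{SS2} over to weighted projective lines with three weights. Their main theorem concerns an indecomposable bundle $E$ of rank two and line bundles $L_1,L_2$ with $[L_1]+[L_2]=[E]$. With $n=\langle L_1,L_2\rangle$, it states that
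\begin{equation}\label{fn}
F^E_{L_2L_1}=f_n(q):=\sum_{i=1}^n(-1)^{i-1}(2i-1)q^{n+1-i}+(-1)^n(n+1)
\end{equation}
if $n\ge0$, and that $F^E_{L_2L_1}=0$ otherwise. They also compute $F^E_{SE'}$ for two such bundles and an indecomposable torsion sheaf $S$. All the bundles occurring there are exceptional.

In this paper we remove the restrictions on the rank and on the weights. We attach to an exceptional bundle $E$ of rank $r$ an explicit, finitely supported function $\gamma_E$ on sequences of $r$ line bundles. For exceptional bundles $A,B,C$ with $[A]+[C]=[B]$ and $B$ of rank $r$, we prove (Theorem \ref{main}) that
\[
F^B_{CA}=(q-1)^{1-r}\sum_{\bL,\bM',\bM''}\gamma_B(\bL)\,\gamma_A(\bM')\,\gamma_C(\bM'')\,q^{-\chi(\bM'\bM'')}\,\Omega(\bL,\bM'\bM'').
\]
Here $\chi$ is a sum of values of the Euler form, and $\Omega$ is built from the coefficients of one family of rational functions. The same theorem gives a formula when $C$ is an indecomposable torsion sheaf. These are signed sums whose length grows with the rank. Nevertheless they keep the main features of $f_n$. For exceptional $C$ the polynomial vanishes if $n=\langle A,C\rangle<0$, and is monic of degree $n$ otherwise. In the latter case an exact sequence $0\to A\to B\to C\to0$ exists as soon as $q\geq3$ (Theorem \ref{degree}). By derived equivalence we obtain the Hall polynomials of all triples of indecomposable modules over tame quivers, with no bound on the defect.

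One would like polynomiality for all indecomposable sheaves. We show that it fails for every weight type that is not domestic, already for two bundles with trivial endomorphism rings and a simple sheaf (Theorem \ref{nonpoly}). The counterexamples are constructed in all sufficiently large characteristics; we do not treat the remaining ones.

Several of our tools come from earlier work. Burban and Schiffmann \cite{BS} studied the composition algebra of a weighted projective line by means of stability conditions. Lin \cite{Lin} showed that the spherical Hall algebra contains the characteristic functions of the Harder--Narasimhan strata, and gave a shuffle-like presentation of its bundle part. Polynomiality for exceptional bundles is thus to be expected from their results; our contribution on this point is the finite formula. The function $\gamma_E$ combines Schofield's stability for Schur roots \cite{Sc} with Reineke's inversion of the Harder--Narasimhan recursion \cite{Re}, and a cancellation makes its support finite. Proposition \ref{pairing} is a form of the constant term formula for Eisenstein series; compare \cite{Ka,Lin}. Theorem \ref{degree} rests on the Lie algebra of Peng and Xiao \cite{PX}. For the type $(2,2,2,2)$, the failure of polynomiality can be seen in Kontsevich's formula for Hecke operators \cite{Ko,dB}.

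Section 2 fixes notation and records the stability of exceptional bundles. Section 3 deals with products of line bundles, and Section 4 contains the main formulas. Non-existence is proved in Section 5, and tame quivers are treated in Section 6.

\section{Preliminaries}

\subsection{Coherent sheaves}
Let $\X$ be a weighted projective line over $\bfk=\bbF_q$ with weights $p_1,\dots,p_t$ at points $\lambda_1,\dots,\lambda_t\in\bbP^1(\bfk)$. The other closed points are called ordinary. We refer to \cite{GL} and \cite[Sect.~2]{CDR} for the following facts.

The category $\coh\X$ is hereditary, and each sheaf is the direct sum of a vector bundle and a torsion sheaf. A line bundle has a unique normal form
\[
L=\co\Big(\sum_\nu l_\nu(L)\vx_\nu+d(L)\vc\Big),\qquad 0\le l_\nu(L)<p_\nu,\quad d(L)\in\Z.
\]
The simple sheaves at $\lambda_\nu$ are $S_{\nu,j}=\co(j\vx_\nu)/\co((j-1)\vx_\nu)$ for $j\in\Z/p_\nu$, and $\Hom(L,S_{\nu,j})\ne0$ exactly when $j\equiv l_\nu(L)$. Their classes add up to $\delta=[\co(\vc)]-[\co]$. The group $K_0(\X)$ has the basis $[\co]$, $\delta$, $[S_{\nu,j}]$ $(0<j<p_\nu)$, and
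\[
[L]=[\co]+d(L)\delta+\sum_\nu\sum_{j=1}^{l_\nu(L)}[S_{\nu,j}].
\]
So the class $[L_1]+\dots+[L_r]$ records precisely the sum of the $d(L_j)$ and, for each $\nu$, the multiset of the $l_\nu(L_j)$. The Euler form is given by
\begin{equation}\label{euler}
\langle L,L'\rangle=d(L')-d(L)+1-|\{\nu\mid l_\nu(L')<l_\nu(L)\}|.
\end{equation}

There is an exact functor $\pi_*:\coh\X\to\coh\bbP^1$ with $\pi_*L=\co(d(L))$. We put $d(X)=\deg\pi_*X$ for any sheaf $X$. A \emph{subbundle} of a bundle $V$ is a subsheaf with torsion-free quotient. The subbundles of $V$ and of $\pi_*V$ correspond bijectively, since both are given by the subspaces of the generic fibre.

Write $a_X=|\mathrm{Aut}(X)|$. An indecomposable torsion sheaf $Y$ is uniserial. If it has length $n$, then
\begin{equation}\label{aut}
a_Y=\begin{cases}(q^e-1)q^{e(n-1)}&\text{at an ordinary point of degree }e,\\ (q-1)q^{\lceil n/p_\nu\rceil-1}&\text{at }\lambda_\nu.\end{cases}
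\end{equation}
A line bundle $L$ has one subsheaf with quotient $Y$ if $\Hom(L,\Top Y)\neq0$, and none otherwise.

\subsection{Green's formula}
For a sequence $\bM=(M_1,\dots,M_r)$ of sheaves, let $F^X_\bM$ be the number of chains $0=X_0\subseteq\dots\subseteq X_r=X$ with $X_j/X_{j-1}\cong M_j$. Thus sequences begin with the subobject. The Hall algebra has a basis $u_X$ with $u_Cu_A=\sum_BF^B_{CA}u_B$, and we put
\[
u_\bM=u_{M_r}\cdots u_{M_1}=\sum_XF^X_\bM u_X.
\]
Green's pairing is defined by $\{u_X,u_Y\}=\delta_{X,Y}/a_X$. For any sequence $\bL=(L_1,\dots,L_r)$ and sheaves $U,Y$ we have
\begin{equation}\label{green}
\{u_\bL,u_Yu_U\}=\sum_{\bU,\bY}q^{-\sum_{i>j}\langle Y_i,U_j\rangle}\,\frac{F^U_\bU F^Y_\bY}{a_Ua_Y}\prod_{i=1}^r\frac{a_{U_i}a_{Y_i}}{a_{L_i}}F^{L_i}_{Y_iU_i},
\end{equation}
where $\bU$ and $\bY$ run over sequences of $r$ isomorphism classes. For $r=2$ this is Green's formula (\cite{Gr}, \cite[Sect.~2.2]{DR}). The general case follows by induction on $r$.

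\subsection{Stability of exceptional bundles}
A sheaf $E$ is \emph{exceptional} if $\End E=\bfk$ and $\Ext^1(E,E)=0$. Let $E$ be an exceptional bundle of rank $r$ and put
\[
\theta_E(X)=\langle E,X\rangle-\langle X,E\rangle.
\]
This function is additive, vanishes on $E$, and is nonnegative on torsion sheaves. Since $[E]$ is a sum of $r$ classes of line bundles, \eqref{euler} gives
\begin{equation}\label{theta}
\big|\theta_E(L)-2\big(r\,d(L)-d(E)\big)\big|\le rt
\end{equation}
for every line bundle $L$. The next lemma is the analogue of \cite[Thm.~6.1]{Sc}.

\begin{lemma}\label{stable}
{\rm(1)} If $0\to U\to E\to Q\to0$ is exact and $U,Q\ne0$, then $\Ext^1(U,Q)=0=\Hom(Q,U)$ and $\theta_E(U)<0$.

{\rm(2)} A bundle $V$ with $[V]=[E]$ is isomorphic to $E$ if and only if it has no subbundle $U$ with $\theta_E(U)>0$. In particular, $E$ is the only exceptional bundle of its class.
\end{lemma}

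\begin{proof}
(1) By heredity, $\Ext^1(U,Q)$ is a quotient of $\Ext^1(E,E)=0$. Since $\End E=\bfk$, we have $\Hom(Q,U)=0$ and the sequence does not split. Hence $\theta_E(U)=\langle Q,U\rangle-\langle U,Q\rangle<0$.

(2) The condition is necessary by (1). Assume that it holds. As $\langle E,V\rangle=1$, there is a nonzero map $f:E\to V$. If $f$ is not injective, then $\theta_E$ is positive on its image by (1), hence also on the subbundle generated by the image. So $f$ is injective. Its cokernel has class zero and therefore vanishes.
\end{proof}

\section{Hall numbers for sequences of line bundles}

In this section we evaluate Green's pairing on products of line bundles.

\subsection{Pairs of line bundles}
Let $L_1,L_2,M_1,M_2$ be line bundles such that $[L_1]+[L_2]=[M_1]+[M_2]$. Put
\[
a=|\{\nu\mid l_\nu(M_1)\ne l_\nu(L_1)\}|,\quad b=|\{\nu\mid l_\nu(M_2)\ne l_\nu(L_1)\}|,\quad m=\langle L_1,M_2\rangle-1.
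\]
With $[y^m]$ denoting the coefficient of $y^m$ in a power series, define
\begin{equation}\label{rho}
\rho(L_1,L_2;M_1,M_2)=[y^m]\ \frac{(q-1)^b(1-qy)^a}{(1-q^2y)(1-y)^{a+b-1}}.
\end{equation}
For $a+b=3$ these are, up to a factor $q-1$, the sums $s^{(b)}_m(q)$ of \cite{SS2,CDR}.

\begin{lemma}\label{two}
We have $\sum_Ya_YF^{M_2}_{YL_1}F^{L_2}_{YM_1}=\rho(L_1,L_2;M_1,M_2)$.
\end{lemma}

\begin{proof}
At each $\nu$, either the four values of $l_\nu$ agree, or one of the following holds:
\begin{itemize}
\item[(a)] $l_\nu(M_2)=l_\nu(L_1)\ne l_\nu(L_2)=l_\nu(M_1)$;
\item[(b)] $l_\nu(M_1)=l_\nu(L_1)\ne l_\nu(L_2)=l_\nu(M_2)$.
\end{itemize}
These cases occur $a$ and $b$ times respectively. We have $M_2=L_1(\vec v)$ and $L_2=M_1(\vec v)$, where $\vec v=\sum v_\nu\vx_\nu+m\vc$ is in normal form and $v_\nu\ne0$ exactly in case (b).

The subsheaves of $M_2$ isomorphic to $L_1$ correspond to the effective divisors $\sum n_zz$ of degree $m$ on $\bbP^1$. The quotient is uniserial at each point. It has length $n_z$ at an ordinary point $z$, and length $v_\nu+p_\nu n_{\lambda_\nu}$ at $\lambda_\nu$, where its top is $S_{\nu,l_\nu(M_2)}$. The same description applies to $M_1$ and $L_2$. Two such quotients are isomorphic if and only if the divisors coincide and avoid the points of type (a).

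By \eqref{aut}, the sum is therefore the coefficient of $y^m$ in an Euler product. The factor is $1$ at a point of type (a), $(q-1)/(1-qy)$ at a point of type (b), and $(1-y^e)/(1-q^ey^e)$ at any other point of degree $e$. By the formula for the zeta function of $\bbP^1$, the product of the last expression over all points is $(1-y)/(1-q^2y)$. Correcting the factors of types (a) and (b) gives \eqref{rho}.
\end{proof}

\subsection{Longer sequences}
Define an operator on formal sums of pairs of line bundles by
\[
R(L_1,L_2)=\sum_{[M_1]+[M_2]=[L_1]+[L_2]}q^{\langle M_2,M_1\rangle}\rho(L_1,L_2;M_1,M_2)\,(M_1,M_2).
\]
Let $R_j$ be $R$ acting on the entries $j$ and $j+1$ of a sequence, and put
\[
\Theta_j=1+R_{j-1}+R_{j-1}R_{j-2}+\dots+R_{j-1}\cdots R_1 .
\]
For sequences $\bL,\bM$ of $r$ line bundles, set
\[
\Omega(\bL,\bM)=\text{the coefficient of }\bM\text{ in }\Theta_1\Theta_2\cdots\Theta_r\bL,\qquad
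\chi(\bM)=\sum_{i>j}\langle M_i,M_j\rangle.
\]
Note that $\rho\neq0$ forces $d(M_2)\ge d(L_1)$. Hence only finitely many terms of $\Theta_j\bL$ have a prescribed $j$-th entry, and $\Theta_1,\dots,\Theta_{j-1}$ do not alter that entry. So $\Omega(\bL,\bM)$ is a finite sum, and it is a Laurent polynomial in $q$ with integer coefficients.

\begin{proposition}\label{pairing}
We have $\{u_\bL,u_\bM\}=(q-1)^{-r}q^{-\chi(\bM)}\,\Omega(\bL,\bM)$.
\end{proposition}

\begin{proof}
The case $r=1$ is clear. Let $r>1$ and $\bM'=(M_1,\dots,M_{r-1})$. We take $Y=M_r$ in \eqref{green}, multiply by $F^U_{\bM'}$ and sum over $U$.

In a nonzero term, let $k$ be the least index with $Y_k\ne0$. Then $Y_k$ is a subsheaf of $M_r$ and a quotient of $L_k$, so $Y_k\cong L_k$ and $U_k=0$. For $i<k$ we have $U_i\cong L_i$. For $i>k$, the sheaf $Y_i$ is torsion and $U_i$ is a line bundle. A chain in $M_r$ with factors $\bY$ consists of line bundles $N_k=L_k,N_{k+1},\dots,N_r=M_r$. These are determined by their classes, so $F^{M_r}_\bY=\prod_{i>k}F^{N_i}_{Y_iN_{i-1}}$.

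Let $\bU'$ be $\bU$ with the entry $U_k$ deleted. Summing over the $Y_i$ by Lemma \ref{two}, we get
\[
\{u_\bL,u_\bM\}=\frac1{q-1}\sum_{k,\,(U_i),\,(N_i)}q^{-\varepsilon}\,\{u_{\bU'},u_{\bM'}\}\prod_{i>k}\rho(N_{i-1},L_i;U_i,N_i),
\]
where
\[
\varepsilon=\sum_{i>j}\langle Y_i,U_j\rangle=\sum_j\langle M_r,U_j\rangle-\sum_{j>k}\langle N_j,U_j\rangle.
\]
In a nonzero term $\bU'$ and $\bM'$ have the same total class, so $\sum_j\langle M_r,U_j\rangle=\chi(\bM)-\chi(\bM')$. Moreover, $\prod_{i>k}q^{\langle N_i,U_i\rangle}\rho(N_{i-1},L_i;U_i,N_i)$ is the coefficient of $(\bU',M_r)$ in $R_{r-1}\cdots R_k\bL$. The induction hypothesis for $\{u_{\bU'},u_{\bM'}\}$ completes the proof.
\end{proof}

\begin{remark}\label{rational}
Identify $\bL$ with the monomial $\prod_j(q^jy_j)^{d(L_j)}$ tensored with the $t$ words $(l_\nu(L_1),\dots,l_\nu(L_r))$, and put $y=y_{j+1}/y_j$. Summing \eqref{rho} over $m$ shows that $R_j$ acts as follows. It interchanges $y_j$ and $y_{j+1}$, multiplies by $(q-y)/(1-qy)$, and applies to the letters $j,j+1$ of each word the map that fixes $(a,a)$ and, for $a<b$, sends
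\[
(a,b)\mapsto\frac{(q-1)(a,b)+q(1-y)(b,a)}{q-y},\qquad (b,a)\mapsto\frac{(q-1)y\,(b,a)+(1-y)(a,b)}{q-y}.
\]
Thus $\Omega(\bL,\bM)$ is a coefficient of a rational function whose number of terms is bounded in terms of $r$ and $t$ alone.
\end{remark}

\section{Hall polynomials involving exceptional bundles}

\subsection{Expansion of an exceptional bundle}
Let $E$ be an exceptional bundle of rank $r$. For a sequence $\bL$ of $r$ line bundles, consider the subsets
\begin{gather*}
\As(\bL)=\{j\mid d(L_j)<d(L_{j+1})\},\qquad \De(\bL)=\{j\mid d(L_j)>d(L_{j+1})\},\\
D_E(\bL)=\{j\mid \theta_E(L_1)+\dots+\theta_E(L_j)>0\}
\end{gather*}
of $\{1,\dots,r-1\}$. Put $m!_q=\prod_{i=1}^m\frac{q^i-1}{q-1}$, and for $J=\{j_1<\dots<j_s\}$ put
\[
J!_q=j_1!_q\,(j_2-j_1)!_q\cdots(r-j_s)!_q,\qquad \emptyset!_q=r!_q.
\]
If $\sum[L_j]=[E]$, define
\begin{equation}\label{gamma}
\gamma_E(\bL)=\sum_{\As(\bL)\subseteq J\subseteq D_E(\bL)}\frac{(-1)^{|J|}}{(J\cup\De(\bL))!_q}.
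\end{equation}
Otherwise put $\gamma_E(\bL)=0$. The function $\gamma_E$ depends only on the class of $E$.

\begin{lemma}\label{finite}
If $\gamma_E(\bL)\ne0$, then $|d(L_j)-d(E)/r|\le t/2$ for all $j$. In particular, $\gamma_E$ has finite support.
\end{lemma}

\begin{proof}
We may assume $r>1$. Write $D=D_E(\bL)$. Clearly $\As(\bL)\subseteq D$. Also $\De(\bL)\cap D=\emptyset$, since otherwise adding or removing a fixed element of this intersection would cancel the terms of \eqref{gamma} in pairs.

Let $[a,b]$ be a maximal interval of $D$ or of its complement in $\{1,\dots,r-1\}$. The partial sums of the $\theta_E(L_j)$ start and end at $0$. So in the first case
\[
d(L_a)\le\dots\le d(L_{b+1}),\qquad \theta_E(L_a)\ge0\ge\theta_E(L_{b+1}),
\]
and in the second case all these inequalities are reversed. Hence every $L_j$ satisfies $d(L')\le d(L_j)\le d(L'')$ for some line bundles with $\theta_E(L')\ge0\ge\theta_E(L'')$. Now apply \eqref{theta}.
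\end{proof}

\begin{proposition}\label{expansion}
In the Hall algebra, $u_E=\sum_\bL\gamma_E(\bL)\,u_\bL$.
\end{proposition}

\begin{proof}
Both sides are supported on bundles $V$ of class $[E]$. Fix such a $V$, and let $P$ be the set of its subbundles $U$ with $\theta_E(U)>0$, ordered by inclusion. By \eqref{theta}, $d(U)$ is bounded below on $P$. A bundle on $\bbP^1$ over $\bfk$ has finitely many subbundles of degree above a given bound, so $P$ is finite.

We first claim that
\begin{equation}\label{chains}
\sum_{\sigma}(-1)^{|\sigma|}=\begin{cases}1&\text{if }V\cong E,\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\sigma$ runs over the chains in $P$, including the empty one. By Lemma \ref{stable}, $V\cong E$ if and only if $P=\emptyset$. Suppose that $P\ne\emptyset$, and choose $U_0\in P$ with $\theta_E(U_0)$ maximal. For $U\in P$, let $U\vee U_0$ be the subbundle generated by $U+U_0$. Then
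\[
\theta_E(U\vee U_0)\ge\theta_E(U)+\theta_E(U_0)-\theta_E(U\cap U_0)\ge\theta_E(U)>0.
\]
Thus $U\mapsto U\vee U_0$ is an order-preserving self-map of $P$ with $U\subseteq U\vee U_0\supseteq U_0$. So the order complex of $P$ is contractible \cite[1.5]{Qu}, and \eqref{chains} follows.

Next, call a complete flag of subbundles of a bundle $W$ \emph{monotone} if $d$ is weakly decreasing on its successive factors. Write $\pi_*W=\bigoplus_i\co(i)^{n_i}$. The image of a monotone flag in $\pi_*W$ splits, because $\Ext^1(\co(i),\co(i'))=0$ for $i\le i'$. So the monotone flags are exactly the refinements of the Harder--Narasimhan filtration of $\pi_*W$ with factors $\co(i)$. There are $\prod_in_i!_q$ of them.

Finally, $\sum_\bL\gamma_E(\bL)F^V_\bL$ is a sum over the pairs consisting of a complete flag $(V_j)$ of $V$, with factors $\bL$, and a set $J$ as in \eqref{gamma}. Such a pair amounts to a chain $\sigma=(V_j)_{j\in J}$ in $P$, together with a monotone flag in each of the $|\sigma|+1$ successive quotients $W$ of $V$ defined by $\sigma$. For fixed $\sigma$, the number of these pairs equals the denominator $(J\cup\De(\bL))!_q$, by the previous paragraph. Hence $\sum_\bL\gamma_E(\bL)F^V_\bL$ is the left-hand side of \eqref{chains}.
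\end{proof}

\subsection{The main formulas}
For an exceptional bundle $E$ of rank $r$ and a sequence $\bM$ of $r$ line bundles, put
\begin{equation}\label{Phi}
\Phi_E(\bM)=(q-1)^{1-r}q^{-\chi(\bM)}\sum_\bL\gamma_E(\bL)\,\Omega(\bL,\bM).
\end{equation}

Let $S$ be an indecomposable torsion sheaf of length $n$. Each $\mathbf n=(n_1,\dots,n_r)$ with $n_i\ge0$ and $\sum n_i=n$ determines a unique chain in $S$ whose factors $Y_1,\dots,Y_r$ have these lengths. Call $(\bL,\mathbf n)$ \emph{admissible} if $\Hom(L_i,\Top Y_i)\ne0$ whenever $n_i>0$. In that case let $U_i$ be the line bundle of class $[L_i]-[Y_i]$.

\begin{theorem}\label{main}
Let $\X$ have any weight type, and let $B$ be an exceptional bundle of rank $r$.
\begin{itemize}
\item[(1)] For every sequence $\bM$ of $r$ line bundles, $F^B_\bM=\Phi_B(\bM)$.
\item[(2)] If $A$ and $C$ are exceptional bundles with $[A]+[C]=[B]$, then
\[
F^B_{CA}=\sum_{\bM',\bM''}\gamma_A(\bM')\,\gamma_C(\bM'')\,\Phi_B(\bM'\bM''),
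\]
where $\bM'\bM''$ is the concatenation.
\item[(3)] If $A$ is an exceptional bundle and $S$ is an indecomposable torsion sheaf with $[A]+[S]=[B]$, then
\[
F^B_{SA}=\sum_{(\bL,\mathbf n)\ \mathrm{admissible}}\gamma_B(\bL)\,q^{-\sum_{i>j}\langle Y_i,U_j\rangle}\,\frac{a_{Y_1}\cdots a_{Y_r}}{a_S}\,\Phi_A(U_1,\dots,U_r).
\]
\end{itemize}
All the sums are finite, and each formula is a polynomial in $q$ with integer coefficients. This polynomial depends only on the weights, the classes of the bundles and, in {\rm(3)}, the length of $S$ together with its top (at a point $\lambda_\nu$) or the degree of its support (at an ordinary point).
\end{theorem}

\begin{proof}
We have $F^B_\bM=(q-1)\{u_B,u_\bM\}$. So (1) follows from Propositions \ref{expansion} and \ref{pairing}. For (2), expand $u_C$ and $u_A$ by Proposition \ref{expansion} and take the coefficient of $u_B$ in $u_Cu_A$.

For (3), write $F^B_{SA}=(q-1)\sum_\bL\gamma_B(\bL)\{u_\bL,u_Su_A\}$ and apply \eqref{green}. The nonzero terms come from admissible pairs. In each of them $F^S_\bY=F^{L_i}_{Y_iU_i}=1$ and $a_{U_i}=a_{L_i}=a_A=q-1$, while $F^A_\bU=\Phi_A(\bU)$ by (1).

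The sums are finite by Lemma \ref{finite}. By \eqref{aut}, \eqref{rho} and \eqref{gamma}, each formula is the value at $q$ of a quotient of two integer polynomials with monic denominator, and this quotient depends only on the stated data. These data are unchanged on passing to $\bbF_{q^m}$, where in (3) we take $m$ prime to the degree of the support of $S$. So the quotient takes integer values at infinitely many integers. Division with remainder shows that it is an integer polynomial.
\end{proof}

\begin{remark}
Let $V=E_1\oplus\dots\oplus E_s$ be a sum of exceptional bundles with $\Ext^1(E_i,E_j)=0$ for $i>j$. Then $u_{E_s}\cdots u_{E_1}=F^V_{(E_1,\dots,E_s)}u_V$, so $u_V$ also has an explicit finite expansion in the $u_\bL$. The proof above applies to such bundles, with $F^V_\bM=a_V\{u_V,u_\bM\}$. This covers all rigid bundles and, in domestic type, all bundles.
\end{remark}

\subsection{Degrees and exact sequences}

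\begin{theorem}\label{degree}
Let $A,B$ be exceptional bundles and $C$ an exceptional sheaf with $[A]+[C]=[B]$. Put $n=\langle A,C\rangle$. If $n<0$, then $F^B_{CA}=0$. If $n\ge0$, then the Hall polynomial is monic of degree $n$, and $F^B_{CA}\neq0$ whenever $q\ge3$.
\end{theorem}

\begin{proof}
From $\langle B,B\rangle=1$ we get $\langle C,A\rangle=-1-n$. By Lemma \ref{stable}(1), $F^B_{CA}\ne0$ implies $n\ge0$, and $F^B_{AC}\ne0$ implies $n<0$.

Let $q\ge3$. We use two results from \cite{CB}. The first is Theorem 1 there: over $\bar\bfk$, the class $\phi$ of an indecomposable sheaf is a root, so $\langle\phi,\phi\rangle\le1$, and in case of equality the sheaf is unique. An indecomposable sheaf over $\bfk$ splits over $\bar\bfk$ into conjugate summands of equal class. Hence, over $\bfk$, no indecomposable sheaf has $\langle\phi,\phi\rangle=3$, and $B$ is the only one of class $[B]$.

The second is the Peng--Xiao Lie algebra over $\Z/(q-1)$; see \cite{PX} and \cite[Sect.~2]{CB}. It is graded by $K_0(\X)$. It is spanned by $K_0(\X)$, in degree zero, and by free generators $e_X$ indexed by the indecomposable objects of $D^b(\coh\X)/[2]$. Its bracket satisfies
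\[
[e_C,e_A]=(F^B_{CA}-F^B_{AC})\,e_B,\qquad [[e_{C[1]},e_C],e_A]=(\langle C,A\rangle+\langle A,C\rangle)\,e_A=-e_A.
\]
The class $\phi=[A]-[C]$ has $\langle\phi,\phi\rangle=3$, so $[e_{C[1]},e_A]=0$. The Jacobi identity now gives $[e_{C[1]},[e_C,e_A]]=-e_A\ne0$. Therefore $F^B_{CA}\ne F^B_{AC}$, and so $F^B_{CA}\ne0$ if $n\ge0$.

For the degree, let $n\geq0$. Enlarging $\bfk$, we may assume $F^B_{CA}\neq0$. Then $\Hom(C,A)=0$ and $\dim\Ext^1(C,A)=n+1$. The extensions whose middle term has a one-dimensional endomorphism ring form a nonempty Zariski open subset of $\Ext^1(C,A)$. Such a middle term is exceptional, hence isomorphic to $B$. Over a finite extension $K$ of $\bfk$, this open set has $(|K|-1)F^B_{CA}$ points, and this number is asymptotic to $|K|^{n+1}$.
\end{proof}

The bound $q\ge3$ is sharp, since $f_1=q-2$.

\subsection{Examples}

\begin{example}
Let $E$ be exceptional of rank two, with $[E]=[L]+[L']$. By \eqref{euler}, $l_\nu(L)\ne l_\nu(L')$ for exactly three $\nu$. The formulas ignore the other points and use only the relative order of the $l_\nu$. So \eqref{fn} holds for every number of weights.

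To see the formula at work, take the type $(2,2,2)$ and $d(E)=0$. Then $\gamma_E$ is supported on the eight pairs with $d(L_1)=d(L_2)=0$. Its value is $1/(q+1)$ if $\sum_\nu l_\nu(L_1)\le1$, and $-q/(q+1)$ otherwise. For $M_1=\co(-e\vc)$ and $M_2=\co(\vx_1+\vx_2+\vx_3+e\vc)$ with $e\ge1$, we obtain
\[
\Phi_E(M_1,M_2)=[y^e]\ \frac{(q-1)^3+3(q-1)^2v-3q(q-1)v^2-qv^3}{(q^2-1)(1-q^2y)(1-y)^2},\qquad v=1-qy.
\]
For $e=1$ this is $q^3-3q^2+5q-4=f_3$.
\end{example}

\begin{example}
Here is a family in every rank $r\geq2$ whose polynomial can be found directly. Take the type $(r,r,2)$, and put $L_j=\co(j\vx_1-j\vx_2)$ for $j\in\Z/r$. The $L_j$ are pairwise orthogonal and $\Ext^1(S_{3,1},L_j)=\bfk$. The extension $E$ of $S_{3,1}$ by $\bigoplus L_j$ with all components nonzero is exceptional. For an ordinary rational point $z$,
\[
F^E_{S_z,\,E(-\vx_2)}=\frac{(q-2)^r-(-1)^r}{q-1}.
\]
Indeed, a map $E(-\vx_2)\to E$ has components $a_j:L_j(-\vx_2)\to L_j$, $b_j:L_{j-1}(-\vx_2)\to L_j$ and $c:S_{3,1}\to S_{3,1}$, each in a one-dimensional space. For suitable bases, the only relations are $a_j+b_j=c$. The determinant vanishes at $\prod_j(-b_j/a_j)$ in a coordinate for which $\{\lambda_1,\lambda_2\}=\{0,\infty\}$, and the case $c=0$ shows that $\lambda_3=1$. So we are counting the $v\in(\bfk\setminus\{0,1\})^r$ with $\prod v_j=z$, and orthogonality of characters gives the result. For $r=2,3$ we recover the polynomials $q-3$ and $q^2-5q+7$ of \cite{SS1}.
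\end{example}

\section{Non-existence of Hall polynomials beyond domestic type}

Recall that the weight type is domestic if $\sum_\nu(1-1/p_\nu)<2$. For a finite field $K$, let $K_m$ be its extension of degree $m$. We say that a triple of sheaves over $K$ \emph{has a Hall polynomial} if its Hall number over $K_m$ is given, for all $m\geq1$, by one polynomial in $|K_m|$ with rational coefficients.

\begin{theorem}\label{nonpoly}
There is an absolute constant $\ell_0$ with the following property. Let $\X$ be non-domestic, and let $\bfk$ have characteristic $\ell>\ell_0$. Then over some finite extension $K$ of $\bfk$ there are bundles $A,B$ with $\End A=\End B=K$ and an ordinary rational point $z$ such that $F^B_{S_zA}$ has no Hall polynomial.
\end{theorem}

\subsection{Hall numbers as point counts}
Let $\mathbb T_p\subset\bbP^{p-1}$ be the torus $w_1\cdots w_p\neq0$, and put
\[
\Delta_p=\Big\{\alpha\in\Z^p\ \Big|\ \sum\alpha_j=0,\ \alpha_j\ge-1\text{ for all }j\Big\}.
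\]
Call a Laurent polynomial on $\mathbb T_p$ \emph{full} if its exponents lie in $\Delta_p$ and each of the $p$ monomials $w_j^p/(w_1\cdots w_p)$ has a nonzero coefficient. We write $\CT$ for the constant term.

\begin{lemma}\label{pencil}
Let $\X$ have tubular type $(2,2,2,2)$, $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$, and put $p=p_1$. After a finite extension of $\bfk$, there are bundles $A,B$ with $\End A=\End B=\bfk$, an affine coordinate on $\bbP^1\setminus\{\lambda_1\}$, and a full Laurent polynomial $g$ with $\CT(g)=0$, such that
\[
F^B_{S_zA}=|\{w\in\mathbb T_p(K)\mid g(w)=z\}|
\]
over every finite extension $K$, for every ordinary point $z\in K$.
\end{lemma}

\begin{proof}
We use the degree with $\deg\co(\vx_\nu)=p/p_\nu$, and write $\vw$ for the dualizing element. By \cite{LM}, over $\bar\bfk$ there are infinitely many stable bundles $A$ of rank $p$ and degree $0$ with $A(\vw)\cong A$ and $[A]=\sum_{j=0}^{p-1}[\co(j\vw)]$. Choose two non-isomorphic ones, $A$ and $A'$, and enlarge $\bfk$ so that both are defined over it. Stability and Serre duality give $\Hom(A,A')=0=\Ext^1(A,A')$.

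Put $B=A'(\vx_1)$. The numbers $l_1(\co(j\vw))$ run once through $0,\dots,p-1$. Hence $\dim\Hom(A,S_{1,j})=1$ for each $j$, and there is an exact sequence
\[
0\longrightarrow A'\longrightarrow B\longrightarrow\bigoplus_{j=1}^pS_{1,j}\longrightarrow0.
\]
It follows that $[B]-[A]=\delta$ and $\Hom(A,B)\cong\bigoplus_j\Hom(A,S_{1,j})=\bfk^p$. Let $f_w$ be the map with coordinates $w=(w_1,\dots,w_p)$.

The determinant of $\pi_*f_w$ is a section of $\co_{\bbP^1}(1)$. In an affine coordinate $z$ with $\lambda_1=\infty$, it has the form $G(w)-zD(w)$, where $G$ and $D$ are forms of degree $p$. It is nonzero exactly when $f_w$ is injective. In that case the cokernel has class $\delta$, so it is supported at a single point, namely the zero of the determinant. Thus $D(w)\ne0$ if and only if $f_w$ is surjective near $\lambda_1$. By Nakayama's lemma, this means that all $w_j$ are nonzero. As this holds over $\bar\bfk$ and $D$ has degree $p$, the form $D$ is a nonzero multiple of $w_1\cdots w_p$. With $g=G/D$ we obtain the stated count, and a translation of $z$ achieves $\CT(g)=0$.

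It remains to show that $g$ is full. Let $w$ be a coordinate vector and let $I$ be the image of $f_w$. Then $I/(I\cap A')$ is a simple sheaf of degree $1$. If $f_w$ were not injective, stability of $A$ would give $\deg I\ge1$, and $I$ would have rank strictly between $0$ and $p$. Then $I\cap A'$ would be a nonzero proper subsheaf of $A'$ of degree at least $0$, contrary to the stability of $A'$. So $f_w$ is injective. Since $D(w)=0$, we conclude that $G(w)\ne0$.
\end{proof}

\subsection{Reduction modulo the characteristic}
For a Laurent polynomial $g$ in characteristic $\ell$, consider the Hasse polynomial
\[
H(z)=\CT\big((g-z)^{\ell-1}\big)=\sum_{i=0}^{\ell-1}\CT(g^i)\,z^{\ell-1-i}.
\]

\begin{lemma}\label{hasse}
There is an $\ell_0\ge2$ with the following property. If $\ell>\ell_0$, $p\le6$, and $g$ is full with $\CT(g)=0$, then $H$ is not the $(\ell-1)$-th power of a polynomial.
\end{lemma}

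\begin{proof}
Duistermaat and van der Kallen \cite{DK} proved that if $0$ lies in the Newton polytope of a complex Laurent polynomial $g$, then $\CT(g^i)\neq0$ for some $i\ge1$. This applies to every full $g$.

Regard the coefficients of $g$, indexed by $\Delta_p$, as indeterminates. Let $v$ be the product of the $p$ coefficients occurring in the definition of fullness. By the Nullstellensatz, there are positive integers $N,e,i_0$ such that $Nv^e$ lies in the ideal generated over $\Z$ by $\CT(g),\dots,\CT(g^{i_0})$. Choose $\ell_0\ge2$ larger than $N$ and $i_0$ for all $p\le6$. In characteristic $\ell>\ell_0$, a full $g$ then has $\CT(g^i)\ne0$ for some $1\le i\le\ell-1$.

On the other hand, $H=(z-c)^{\ell-1}$ would give $\CT(g^i)=c^i$ for all these $i$, and $c=\CT(g)=0$.
\end{proof}

The following congruence is of the usual Chevalley--Warning type.

\begin{lemma}\label{congruence}
Let $g$ be a Laurent polynomial with exponents in $\Delta_p$ over a finite field $K$ of characteristic $\ell$. There is a constant $c_K$ such that, for all $z\in K$,
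\[
|\{w\in\mathbb T_p(K)\mid g(w)=z\}|\equiv c_K+(-1)^p\,\mathrm N_{K/\bbF_\ell}(H(z))\pmod\ell.
\]
\end{lemma}

\begin{proof}
Put $Q=|K|=\ell^s$. Modulo $\ell$, the count equals $\sum_w\big(1-(g(w)-z)^{Q-1}\big)$. The sum of a monomial $w^\alpha$ over $\mathbb T_p(K)$ is $(-1)^{p-1}$ if $Q-1$ divides $\alpha$, and $0$ otherwise. A nonzero exponent of $(g-z)^{Q-1}$ divisible by $Q-1$ has a coordinate equal to $-(Q-1)$. None of the $Q-1$ factors can then contribute its constant term, so the coefficient is independent of $z$. It therefore suffices to show that $\CT((g-z)^{Q-1})=\prod_{i<s}H(z)^{\ell^i}$.

Write $(g-z)^{Q-1}=\prod_{i<s}\big((g-z)^{\ell-1}\big)^{\ell^i}$. Suppose that $\sum_i\ell^i\alpha^{(i)}=0$ for exponents $\alpha^{(i)}$ of $(g-z)^{\ell-1}$. The coordinates of $\alpha^{(0)}$ are divisible by $\ell$, exceed $-\ell$, and add up to zero. Hence $\alpha^{(0)}=0$, and inductively all $\alpha^{(i)}$ vanish.
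\end{proof}

\begin{proof}[Proof of Theorem \ref{nonpoly}]
After renumbering, a non-domestic weight type dominates one of the four types of Lemma \ref{pencil}. Let $\X'$ be the corresponding line with reduced weights. By \cite[Sect.~9]{GL2} there is an exact full embedding $\coh\X'\to\coh\X$. It commutes with field extension and preserves bundles and the simple sheaves at the ordinary points of $\X$. An exact full embedding preserves Hall numbers, so we may use the data $A,B,g$ of Lemma \ref{pencil} on $\X$.

For $z\in K$ put $\eta(z)=\mathrm N_{K/\bbF_\ell}(H(z))$, and let $\psi$ be a character of $\bbF_\ell^\times$ of order $\ell-1$, extended by $\psi(0)=0$. By Lemma \ref{hasse}, Weil's bound \cite[Thm.~5.41]{LN} applies and gives
\[
\Big|\sum_{z\in K}\psi(\eta(z))\Big|\le(\ell-2)|K|^{1/2}.
\]
At most $\ell-1$ terms vanish, and at most $t$ points are not ordinary. So for large $K$ there are ordinary points $z,z'\in K$ at which $\eta$ takes distinct nonzero values $\eta_1,\eta_2$. By Lemma \ref{congruence}, over $K_m$ we have
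\[
F^B_{S_zA}-F^B_{S_{z'}A}\equiv(-1)^p(\eta_1^m-\eta_2^m)\pmod\ell.
\]
The right-hand side is zero for $m\equiv0$ and nonzero for $m\equiv1\pmod{\ell-1}$. However, the values of a rational polynomial at $|K|^m$ converge $\ell$-adically as $m\to\infty$. If they are integers, they are eventually constant modulo $\ell$. Hence one of the two Hall numbers has no Hall polynomial.
\end{proof}

\begin{corollary}
A weight type is domestic if and only if, on every weighted projective line of that type over a finite field, every triple of absolutely indecomposable sheaves has a Hall polynomial.
\end{corollary}

\begin{proof}
For domestic type this is contained in \cite{DR}. It also follows from Theorem \ref{main}, because all indecomposable bundles are then exceptional and indecomposable torsion sheaves are uniserial. The converse is Theorem \ref{nonpoly}.
\end{proof}

\section{Hall polynomials for tame quivers}

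Let $Q$ be a tame quiver without oriented cycles. There is an equivalence $D^b(\bfk Q)\simeq D^b(\coh\X)$ with $\X$ domestic; see \cite{GL} and \cite[Sect.~5]{CDR}. It sends an indecomposable module $X$ to a sheaf $\bar X$ if $X$ is preprojective or regular, and to a shifted sheaf $\bar X[1]$ if $X$ is preinjective. The sheaf $\bar X$ is torsion if $X$ is regular. Otherwise it is an exceptional bundle whose rank is the absolute defect of $X$. As in \cite{CDR}, Hall numbers are transported by rotating triangles.

\begin{corollary}
Let $X,Y,Z$ be indecomposable $\bfk Q$-modules. Then
\[
F^Y_{ZX}=\begin{cases}
F^{\bar Y}_{\bar Z\bar X}&\text{if none or all of }X,Y,Z\text{ are preinjective},\\[3pt]
(a_Y/a_X)\,F^{\bar X}_{\bar Y\bar Z}&\text{if only }Z\text{ is preinjective},\\[3pt]
(a_Y/a_Z)\,F^{\bar Z}_{\bar X\bar Y}&\text{if only }Y\text{ and }Z\text{ are preinjective},
\end{cases}
\]
and $F^Y_{ZX}=0$ in all other cases. If the three modules are regular, the Hall number is $1$ or $0$, according as the uniserial sheaf $\bar Y$ does or does not have a subsheaf $\bar X$ with quotient $\bar Z$. Every other nonzero Hall number on the right is given by Theorem {\rm\ref{main}}.
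\end{corollary}

\begin{proof}
A nonzero map from a preinjective module to an indecomposable module has preinjective target. This accounts for the vanishing.

For objects $X,Y,Z$ in a common heart, the distinguished triangles $X\to Y\to Z\to X[1]$ correspond bijectively to the short exact sequences, so there are $a_Xa_ZF^Y_{ZX}$ of them. The number of triangles is unchanged by equivalences, shifts and rotations. In the three cases listed, the triangle becomes a short exact sequence of sheaves with terms $(\bar X,\bar Y,\bar Z)$, $(\bar Z,\bar X,\bar Y)$ and $(\bar Y,\bar Z,\bar X)$ respectively. This gives the formulas.

Finally, consider a short exact sequence of indecomposable sheaves. Either all its terms are torsion, or its first two terms are exceptional bundles and Theorem \ref{main} applies.
\end{proof}

\end{document}
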